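# Unconditional confinement by trapped surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that an observer cannot escape from the region covered by closed future trapped surfaces. This holds in every space-time of dimension at least four, with no energy condition, symmetry or global assumption. The boundary of the region is therefore always achronal and separating. An observer who meets a future trapping horizon with compact sections, whether outer or inner, remains in the region thereafter. The reason is local: a closed future trapped surface can be drawn out along an arc, within an arbitrarily thin tube and remaining embedded and trapped, if and only if the arc is future causal. The results hold for trapped submanifolds whose dimension and codimension are both at least two, and confinement can fail if either is one. This answers questions left open by Hayward and by Bengtsson and Senovilla.

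&nbsp;

A trapped surface is often described as a point of no return. Israel [1] and Hayward [2] turned this idea into confinement theorems which make no reference to infinity. Hayward's theorem says that an observer cannot pass from the inside to the outside of a future outer trapping horizon, under two hypotheses: the null energy condition holds, and the horizon separates the space-time. The first excludes evaporating black holes, and the second cannot be checked locally. Hayward also raised the question of confinement to the trapped region itself, and left it open, observing that escape appears to be possible in the Reissner-Nordström space-time. This article shows that if all closed future trapped surfaces are counted, escape is never possible, and neither hypothesis is needed.

Later work has developed in two directions. Assuming the null energy condition, tubes of strictly stable marginal surfaces are locally achronal [3], and marginally outer trapped surfaces persist from one Cauchy surface to later ones [4]. Separately, it was found that the trapped region need not end at a trapping horizon. Eardley [5] argued that outer trapped surfaces, for which only one expansion is restricted, reach towards the event horizon by means of thin tendrils, and Ben-Dov [6] constructed such surfaces in Vaidya space-times. Bengtsson and Senovilla [7–8] showed that surfaces with both expansions negative also cross the spherical trapping horizon, and studied the region which they cover. They asked whether this region can have a future boundary, a question which they left open even for Robertson-Walker space-times [8, §5]. It will be seen that it has none in any space-time.

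The following definitions will be used. A space-time $(M,g)$ is a smooth, connected, time-oriented Lorentzian manifold of dimension $n$ and signature $(-+\cdots+)$. An observer is a future timelike curve, and $I^\pm$ and $J^\pm$ denote the chronological and causal future and past. A *surface* is a smooth embedded spacelike submanifold of a fixed dimension $k$, and is *closed* if it is compact, connected and without boundary. Unless stated otherwise,

$$2\le k\le n-2,$$

the usual case being $k=2$, $n=4$. The mean curvature vector $H$ is the trace of the second fundamental form $K(X,Y)=(\nabla_XY)^\perp$, and the expansion along a normal $l$ is $-g(H,l)$. A surface is *future trapped* if $H$ is everywhere past timelike. In codimension two this says that both future null expansions $\theta_\pm$ are negative. The *future trapped region* $\mathcal T$ is the union of all closed future trapped surfaces [8]. Past trapped surfaces and the past trapped region are defined by time reversal.

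In codimension two, a *future trapping horizon* [9] is the closure of a hypersurface foliated by surfaces on which $\theta_+=0$, $\theta_-<0$ and $\mathcal L_-\theta_+\ne0$. Here $\mathcal L_-$ is the derivative along the second null direction of an adapted double-null foliation. The horizon is *outer* or *inner* according as $\mathcal L_-\theta_+$ is negative or positive.

Let $S$ be a closed future trapped surface and $U$ an open set. A *deformation of $S$ in $U$* will mean a continuous path of smooth embeddings of $S$, starting at the inclusion, which are all future trapped, fix $S\setminus U$ pointwise and keep $S\cap U$ in $U$. Deformations in $U$ may be performed in succession. Trapping is an open condition in the $C^2$ topology, so any vector field with compact support in $U$ generates a deformation for a short time. In particular, $\mathcal T$ is open.

The aim is to deform $S$ until it reaches a given point in its future. This will be done by raising a spike along a light ray, reshaping its tip, raising another spike from the tip, and so on. The reshaping is an instance of the local flexibility of open differential relations, due to Gromov and to Bär and Hanke [10]. The case needed here has a short proof by the usual logarithmic cut-off.

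*Proposition 1.* Let $S$ be a closed future trapped surface, and $D$ any future trapped surface tangent to $S$ at $p$. Then $S$ can be deformed, in any neighbourhood of $p$, to a surface which coincides with $D$ near $p$.

*Proof.* Take a small coordinate box centred on $p$, with coordinates $(x,y)\in\mathbb R^k\times\mathbb R^{n-k}$, in which $S$ is $y=0$. Near $p$, $D$ is a graph $y=w(x)$ with $w(0)=0$ and $\partial w(0)=0$. Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$, and put $\zeta_\lambda(x)=\zeta(-\lambda^{-1}\log|x|)$. This function equals 1 near $x=0$, is supported in $|x|\le e^{-\lambda}$, and satisfies

$$|x|\,|\partial\zeta_\lambda|+|x|^2|\partial^2\zeta_\lambda|=O(\lambda^{-1}).$$

Consider the graphs of $w_\tau=\tau\zeta_\lambda w$ for $0\le\tau\le1$. As $\lambda\to\infty$, the quantities $w_\tau$, $\partial w_\tau$ and $\partial^2w_\tau-\tau\zeta_\lambda\,\partial^2w(0)$ tend uniformly to zero. The mean curvature of a graph is continuous in its 2-jet and affine in its second derivatives. So on the support of $\zeta_\lambda$ it is uniformly close to

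$$(1-\tau\zeta_\lambda)H_S(p)+\tau\zeta_\lambda H_D(p).$$

These vectors lie on a compact segment in the open convex cone of past timelike vectors. For large $\lambda$ all the graphs are therefore future trapped. ∎

For the spike, let $B$ be a closed coordinate ball in $S$ with centre $x=0$, and $l$ a future null normal field on $B$. Put

$$F(x,s)=\exp_x(s\,l(x)),\qquad h_{ij}=g(F_i,F_j),\qquad \theta=\tfrac12h^{ij}\partial_sh_{ij}. \tag{1}$$

Subscripts on $F$ and on scalar functions denote partial derivatives. Extend $l$ as $F_s$, so that it is null, geodesic and orthogonal to the $F_i$. Then $h_{ij}$ is positive definite wherever $F$ is an immersion. For a cross-section of the image of $F$, trapping reduces to one elliptic inequality. Such a reduction, with a logarithmic profile for the cross-section, was used by Klainerman, Luk and Rodnianski [11] to produce trapped surfaces from concentrated radiation. Here the inequality must be solved for a spike of prescribed height and arbitrarily small width, in arbitrary geometry.

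*Proposition 2.* Let $S$ be a closed future trapped surface. Suppose that $F$ embeds $B\times[0,L]$ in an open set $U$, meeting $S$ only where $s=0$, and that $\theta<0$ throughout. Then $S$ can be deformed in $U$ to a surface through $F(0,L)$, whose tangent space there is spanned by the $F_i(0,L)$.

*Proof.* Let $f:B\to[0,L]$ be smooth and vanish near $\partial B$. Replacing $B$ by the graph $X(x)=F(x,f(x))$ gives a closed embedded surface. Its tangent vectors are $X_i=F_i+f_il$, so its metric is $h_{ij}(x,f(x))$ and $l$ is normal to it. Since $\nabla_sl=0$ and $\nabla_sF_i=\nabla_il$, its mean curvature is

$$H=Z^\perp+(h^{ij}f_{ij})\,l,\qquad Z=h^{ij}(\nabla_iF_j+2f_i\nabla_jl).$$

Now $g(H,l)=g(Z,l)=-\theta>0$, so the graph is future trapped exactly where $g(H,H)<0$. This is the inequality

$$E:=h^{ij}f_{ij}+b(x,f,df)<0,\qquad 
b=\frac{g(Z,Z)-h^{ij}g(Z,X_i)g(Z,X_j)}{2|\theta|}. \tag{2}$$

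Both $Z$ and $g(Z,X_i)=g(Z,F_i)-\theta f_i$ are affine in $df$. Thus $b$ is a polynomial of degree at most two in $df$, with coefficients smooth on $B\times[0,L]$. Also $b(x,0,0)<0$, because $S$ is trapped.

To solve (2), put $Q(x,s)=h_{ij}(0,s)x^ix^j$ and shrink $B$ so that $Q\le\frac12$. Choose a smooth $\chi:B\to[0,1]$ which vanishes near $\partial B$ and equals 1 on a smaller concentric ball $B_0$. For $\Lambda\ge1$ and small $\varepsilon>0$, define

$$\Phi(x,s)=\psi(s)+\varepsilon\chi(x)\log\rho,\qquad \psi(s)=\frac{e^{\Lambda s}-1}{\Lambda},\qquad \rho=Q+\mu,$$

where the parameter $\mu$ ranges from $\mu_0=e^{-\psi(L)/\varepsilon}$ to $\frac12$. Then $\Phi(x,0)\le0\le\Phi(x,L)$. Below, $C$, $C'$ and $\kappa$ denote positive constants independent of $\Lambda$, $\varepsilon$ and $\mu$. Since $|Q_s|+|Q_{ss}|\le CQ$, for small $\varepsilon$ one has

$$\tfrac12e^{\Lambda s}\le\Phi_s\le2e^{\Lambda s},\qquad \Phi_{ss}\ge\tfrac14\Lambda\Phi_s. \tag{3}$$

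Hence $\Phi(x,f(x))=0$ defines a smooth $f:B\to[0,L]$, vanishing near $\partial B$ and depending smoothly on $\mu$. Its derivatives are given by

$$-\Phi_sf_i=\Phi_i,\qquad -\Phi_sf_{ij}=\Phi_{ij}+\Phi_{is}f_j+\Phi_{js}f_i+\Phi_{ss}f_if_j. \tag{4}$$

It will be shown that $E<0$ for all $\mu\in[\mu_0,\frac12]$, if $\Lambda$ is chosen large and then $\varepsilon$ small.

Outside $B_0$, $\rho$ is bounded below independently of $\varepsilon$ and $\mu$. So for fixed $\Lambda$, $f\to0$ in $C^2$ there as $\varepsilon\to0$, uniformly in $\mu$, and (2) holds.

In $B_0$, write $P=|df|$ for the coordinate norm. Since $\Phi_i=2\varepsilon h_{ij}(0,s)x^j/\rho$, the first of equations (4) gives

$$\varepsilon|x|/\rho\le C\Phi_sP. \tag{5}$$

Direct differentiation gives $|\Phi_{is}|\le C\varepsilon|x|/\rho$ and $|\Phi_{ij}|\le C\varepsilon/\rho$. Because $k\ge2$, it also gives

$$h^{ij}(0,s)\Phi_{ij}=\varepsilon\,\frac{(2k-4)Q+2k\mu}{\rho^2}\ge\frac{4\varepsilon\mu}{\rho^2}.$$

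Replacing $h^{ij}(0,s)$ by $h^{ij}(x,s)$ changes the left side by at most $C\varepsilon|x|/\rho$. Taking the trace of the second of equations (4), and using (3) and (5), therefore yields

$$E\le-\frac{4\varepsilon\mu}{\rho^2\Phi_s}-\kappa\Lambda P^2+\beta,\qquad \beta=b(x,f,df)+C(P+P^2). \tag{6}$$

Here $\beta\le C'(1+P^2)$. Since $b(x,0,0)<0$, there is a $\delta>0$, independent of the three parameters, such that $\beta<0$ whenever $f\le\delta$ and $P\le\delta$. Fix $\Lambda$ so that $\kappa\Lambda\delta^2>C'(1+\delta^2)$. Then (6) gives $E<0$ where $P\ge\delta$, and also where $P<\delta$ and $f\le\delta$.

There remain the points near the tip, where $P<\delta$ and $f>\delta$. There $\varepsilon\log\rho=-\psi(f)<-\delta$, so $\rho<e^{-\delta/\varepsilon}$. By (3) and (5), $|x|\le C\delta e^{\Lambda L}\rho/\varepsilon$, whence

$$Q/\rho\le C\delta^2e^{2\Lambda L}\varepsilon^{-2}e^{-\delta/\varepsilon}.$$

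For small $\varepsilon$ this is less than $\frac12$, so $\mu\ge\rho/2$. The first term on the right of (6) is then at most $-\varepsilon e^{\delta/\varepsilon-\Lambda L}$. This tends to $-\infty$ as $\varepsilon\to0$, while $\beta\le C'(1+\delta^2)$. So $E<0$ at these points too.

Finally, for $\mu=\frac12$ the function $f$ tends to zero in $C^2$ on all of $B$, so the graphs of $\tau f$ are trapped for $0\le\tau\le1$. Follow these graphs, and then decrease $\mu$ from $\frac12$ to $\mu_0$. This is a deformation in $U$, and at its end $f(0)=L$ and $df(0)=0$. ∎

A single spike may be stopped by a focal point. In the absence of an energy condition, it may also be stopped by $\theta$ changing sign. Proposition 1 removes both obstacles, since it allows the second fundamental form to be reset at the tip.

*Proposition 3.* Let $\sigma:[0,L]\to U$ be a future null geodesic in an open set $U$, starting orthogonally from a closed future trapped surface $S$. Let $l'$ be a null vector at $\sigma(L)$, not parallel to $\dot\sigma(L)$. Then $S$ can be deformed in $U$ to a surface through $\sigma(L)$ which is orthogonal there to both $\dot\sigma(L)$ and $l'$.

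*Proof.* Take the parameter to be affine. At any $\sigma(s_0)$, let $e_1,\dots,e_k$ be orthonormal vectors orthogonal to $\dot\sigma$. Let $J_i$ be the Jacobi fields with $J_i(s_0)=e_i$ and $\dot J_i(s_0)=-e_i$. In a parallel orthonormal frame of the positive definite bundle $\dot\sigma^\perp/\mathbb R\dot\sigma$, they obey a linear equation with bounded coefficients. Their Gram matrix $h_{ij}$ therefore satisfies

$$h_{ij}=\delta_{ij}+O(s-s_0),\qquad \tfrac12h^{ij}\dot h_{ij}=-k+O(s-s_0), \tag{7}$$

uniformly in $s_0$ and in the $e_i$. Choose $\eta>0$ so that the first expression is positive definite and the second negative for $0\le s-s_0\le\eta$, and so that $\sigma$ is injective on intervals of length $\eta$. This number does not depend on $S$. By subdividing $\sigma$, with arbitrary choices of $l'$ at the intermediate points, it suffices to treat $L\le\eta$.

At $p=\sigma(0)$, choose a past timelike normal $N$ to $S$ with $g(N,\dot\sigma)=1$. The surface $v\mapsto\exp_p(v+\frac12g(v,v)N)$, for small $v\in T_pS$, has $K(X,Y)=g(X,Y)N$ at $p$, so it is future trapped near $p$. By Proposition 1, $S$ may be assumed to have this second fundamental form at $p$.

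Since $\dot\sigma(0)$ is not tangent to $S$, some initial segment $\sigma((0,s_1])$ misses $S$. Any other intersections of $\sigma$ with $S$ form a compact subset of $U$ disjoint from $\sigma([0,s_1])$. As $k+1<n$, the transversality theorem removes them by an arbitrarily small deformation supported near that subset. So $\sigma$ may be assumed to meet $S$ only at $p$.

Take coordinates $x^i$ on $S$, centred on $p$, whose coordinate vectors $e_i$ are orthonormal at $p$. Extend $\dot\sigma(0)$ to a null normal field $l_0$ by radial parallel transport in the normal bundle. The form of $K$ gives $\nabla_{e_i}l_0=-e_i$ at $p$. Use $l=(1+\alpha_ix^i)l_0$ in (1), where the $\alpha_i$ are constants. Then

$$F_i(0,s)=J_i(s)+s\,\alpha_i\dot\sigma(s).$$

Since $g(\dot\sigma(L),l')\ne0$, the $\alpha_i$ can be chosen to make every $F_i(0,L)$ orthogonal to $l'$. They do not affect $h_{ij}(0,s)$.

By (7), $F$ is an immersion with $\theta<0$ along $\{0\}\times[0,L]$, and it is injective on this segment. For small $B$ it therefore embeds $B\times[0,L]$ in $U$, with $\theta<0$. The compact set $S\setminus\operatorname{int}B$ is disjoint from $\sigma$, so after $B$ is shrunk again the image meets $S$ only where $s=0$. Proposition 2 now applies. ∎

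The freedom to choose $l'$ allows the surface to turn corners, and so to follow a timelike curve by a zigzag of light rays.

*Proposition 4.* Let $\gamma$ be a future causal curve from a closed future trapped surface $S$ to a point $q$, and $U$ any open set containing $\gamma$. Then $S$ can be deformed in $U$ to a surface through $q$. In codimension two, the final surface can be made to coincide near $q$ with any given future trapped surface $D$ through $q$.

*Proof.* Regard $U$ as the space-time for the purpose of causal relations. A small deformation moves the initial point of $\gamma$ into its chronological past, so it may be assumed that $q\in I^+(p)$ for some $p\in S$. Take a short future null geodesic leaving $S$ orthogonally at $p$ and ending at a point $p_1$. Take another from a point $q_1$ to $q$, orthogonal to $D$ if $D$ is given. The chronological relation is open, so $q_1\in I^+(p_1)$ if both are short enough.

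The points $p_1$ and $q_1$ can be joined by a broken future null geodesic. To see this standard fact, divide a timelike curve between them into finitely many pieces, each lying in a small globally hyperbolic neighbourhood. Work within one such neighbourhood, with a piece running from $x$ to $y$. A future null geodesic from $x$ must leave the compact set $J^+(x)\cap J^-(y)$. It therefore meets the boundary of $I^-(y)$, at a point which is either $y$ or is joined to $y$ by a null geodesic.

This gives a broken future null geodesic from $p$ to $q$ in $U$. Merge consecutive segments whose tangents are parallel. Apply Proposition 3 to each segment in turn, taking for $l'$ the initial tangent of the next segment. For the last segment $l'$ is at one's disposal. In codimension two, take it to be the other null normal of $D$. The resulting surface is then tangent to $D$ at $q$, and Proposition 1 completes the deformation. ∎

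Thus an observer who has once been on a trapped sphere is on a trapped sphere at every later time. The later sphere differs from the first only in a tube around the observer's path, which may be as thin as desired.

*Confinement theorem I.* In any space-time, for $2\le k\le n-2$:

(i) an observer or light signal in the future trapped region cannot leave it, that is, $J^+(\mathcal T)=\mathcal T$, and the same holds for each connected component of $\mathcal T$;

(ii) an observer or light signal outside the past trapped region cannot enter it;

(iii) the boundary $\partial\mathcal T$, if non-empty, is a closed achronal Lipschitz hypersurface, separating $\mathcal T$ from a non-empty open exterior;

(iv) for $k=n-2$, an observer who meets a future trapping horizon with compact sections, outer or inner, is in $\mathcal T$ at all later times.

*Proof.* By Proposition 4, a future causal curve starting in $\mathcal T$ lies in $\mathcal T$, and being connected it lies in one component. This is (i), and (ii) is its time reverse.

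Since $I^-(q)$ is open for each $q$, it follows that

$$I^+(\overline{\mathcal T})=I^+(\mathcal T)\subset\mathcal T. \tag{8}$$

The boundary of a set containing its own chronological future is a closed achronal Lipschitz hypersurface [12, Proposition 6.3.1, whose proof applies in any dimension]. The complement of $\partial\mathcal T$ is the disjoint union of the open sets $\mathcal T$ and $M\setminus\overline{\mathcal T}$. By (8) the latter contains $I^-(\partial\mathcal T)$, which gives (iii).

For (iv), take a connected compact section of the horizon, on which $\mathcal L_-\theta_+$ has one sign. Move along the second null direction of the double-null foliation, to the future if the sign is negative and to the past if it is positive. The nearby surfaces so obtained have $\theta_\pm<0$. Hence the horizon lies in $\overline{\mathcal T}$, and (8) applies. ∎

Statements (i)–(iii) are the three conclusions of Hayward's theorem, with the chosen horizon replaced by the boundary of the trapped region, which depends only on the space-time. The separating property has become a conclusion, and the energy condition has gone. Some such replacement is unavoidable, since a trapping horizon may be timelike and can then be crossed in either direction. The future trapped cylinders of [1–2] are also covered, as they lie in $\mathcal T$ by definition.

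Some four-dimensional examples show what the theorem implies. In the maximally extended subextremal Reissner-Nordström space-time, every point is in the future of a round future trapped sphere. So every point lies on an embedded future trapped sphere, including the points beyond the inner horizons and those in the asymptotically flat regions. The observer described in [2] escapes only from the region covered by the round spheres. Similarly, in a smooth model of formation and evaporation of the kind proposed in [13], the round trapped spheres occupy a region with compact closure, but $\mathcal T$ contains the whole future of that region. On the other hand, in Vaidya collapse $\mathcal T$ is in general strictly smaller than the interior of the event horizon [6, 8], so confinement to $\mathcal T$ says more than confinement to the black hole.

For cosmological examples it is useful to note that any function $\varphi$ on $M$, restricted to a surface with tangent planes $\Pi$, has Laplacian

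$$\Delta\varphi=\operatorname{tr}_\Pi\nabla^2\varphi+d\varphi(H). \tag{9}$$

This identity underlies the obstructions to trapped surfaces in [8, 14]. Consider a Robertson-Walker metric $-dt^2+a(t)^2\hat g$ with slices $\mathbb R^3$ or $S^3$. Then

$$\mathcal T=\{t>t_*\},\qquad t_*=\inf\{t:\dot a(t)<0\},$$

however the scale factor behaves at later times. Indeed $\nabla^2t=-a\dot a\,\hat g$, so (9) forces $\dot a<0$ at the minimum of $t$ on a closed future trapped surface, as noted in [8]. This gives one inclusion. A slice with $\dot a<0$ is covered by future trapped spheres, namely large round spheres or equators, and the theorem gives the other inclusion. In particular, a bounce does not end the trapped region.

One may ask whether the remaining assumptions are needed. The restriction on $k$ cannot be relaxed for any $n\ge3$. For $k=1$, take the metric $e^{2\omega}g_0$, where $g_0$ is the Minkowski metric. Let $\omega$ have compact support and equal $-2t$ near a unit circle in the slice $t=0$. The circle has $H=-\partial_r-2\partial_t$, so it is future trapped. Choose $q$ with $\operatorname{supp}\omega\subset I^-(q)$, and suppose that a closed future trapped curve passes through $q$. Follow it from $q$ until it first meets $\operatorname{supp}\omega$ or returns to $q$. On this arc the metric is flat and the unit tangent $u$ has past timelike derivative. Hence $u(s)-u(s')$ is timelike for $s\ne s'$, which means that $g_0(u(s),u(s'))>1$. Integrating over $s$ and $s'$ shows that the chord of the arc is non-zero and spacelike. This contradicts the choice of $q$, so (i) fails.

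For $k=n-1$, take the Robertson-Walker metric on $\mathbb R\times S^{n-1}$ with $a=\cosh(t/3)$. The slices with $t<0$ are future trapped. By (9), every closed future trapped submanifold, of any dimension, has a point with $t<0$. Since $\int_0^\infty dt/a=3\pi/2>\pi$, a sufficiently late point $q$ has all of $t\le0$ in its chronological past. So no achronal closed future trapped submanifold passes through $q$. A closed spacelike hypersurface covers $S^{n-1}$ by projection, so it is a spacelike graph and is achronal. Thus (i) fails again.

With $n=4$ and $k=2$, the same example shows that the surfaces in Proposition 4 cannot in general be made achronal. This is so even though the space-time is globally hyperbolic and satisfies the dominant energy condition, as follows from $1+\dot a^2-a\ddot a=\frac89$ and $\ddot a>0$. Nor can the condition $\mathcal L_-\theta_+\ne0$ be omitted from (iv). The ingoing extremal Reissner-Nordström space-time has spheres with $\theta_+=0$ and $\theta_-<0$. It also has a nowhere vanishing future causal Killing field, which excludes closed trapped surfaces [14].

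Finally, one may ask whether a trapped surface could be drawn out along other curves as well. The following adaptation of the minimum argument of [8] shows that it cannot.

*Proposition 5.* Let $\gamma:[0,1]\to M$ be a smooth embedded arc and $z=\gamma(s_0)$. Suppose either that $0<s_0<1$ and $\dot\gamma(s_0)$ is spacelike, or that $s_0=1$ and $\dot\gamma(1)$ is past causal. Then there is a function $\varphi$ near $z$ which has a strict local minimum along $\gamma$ at $z$, but has no local minimum on any future trapped surface.

*Proof.* Use normal coordinates $(t,x^1,\dots,x^{n-1})$ at $z$, with $\partial_t$ future pointing, and let $|\cdot|$ be the corresponding Euclidean norm. In the first case, align $\partial_1$ with $\dot\gamma(s_0)$ and put

$$\varphi=t+A\Big((x^1)^2-2t^2-2\sum_{i\ge2}(x^i)^2\Big).$$

Along $\gamma$ all coordinates other than $x^1$ vanish to second order, so $\varphi$ has a strict local minimum if $A$ is large. A spacelike $k$-plane $\Pi$ at $z$ has an orthonormal basis $e_1,\dots,e_k$ with $dx^1(e_a)=0$ for $a\ge2$. Put $\xi=dx^1(e_1)^2$ and $\nu=\sum_a|e_a|^2-\xi$. Since $e_1$ is a unit spacelike vector and $|e_2|\ge1$, one has $\xi\le1+dt(e_1)^2\le\nu$. Therefore

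$$\operatorname{tr}_\Pi\nabla^2\varphi=2A(\xi-2\nu)\le-A\sum_a|e_a|^2. \tag{10}$$

In the second case put $\varphi=t-t^2-\sum_i(x^i)^2$. This decreases to first order along $\gamma$ as the endpoint is approached, and its Hessian satisfies the final bound in (10) with $A=2$.

In an orthonormal frame near $z$ the components of $\nabla^2\varphi$ are continuous. The bound (10) therefore keeps the trace negative on all spacelike $k$-planes at all nearby points. Also $d\varphi$ remains negative on past timelike vectors. By (9), $\Delta\varphi<0$ on any future trapped surface near $z$, which excludes a local minimum. ∎

*Confinement theorem II.* Let $S$ be a closed future trapped surface, with $2\le k\le n-2$, and $\gamma:[0,1]\to M$ a smooth embedded arc meeting $S$ only at $\gamma(0)$. Then $S$ can be deformed to pass through $\gamma(1)$ in every neighbourhood of $\gamma$ if and only if $\gamma$ is future causal.

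*Proof.* Sufficiency is Proposition 4. For necessity, let $S_j$ be surfaces so obtained in neighbourhoods $U_j$ shrinking to $\gamma$. Each $S_j$ is connected, lies in $S\cup U_j$, and contains $\gamma(1)$ and $S\setminus U_j$.

Every point $z=\gamma(s_0)$ with $s_0>0$ is a limit of points of the $S_j$. This is immediate for $s_0=1$. For $s_0<1$, removing a small open ball about $z$ splits $S\cup\gamma$ into two disjoint compact sets, one containing $S$ and the other $\gamma(1)$. For large $j$, the connected surface $S_j$ must then meet the ball.

Suppose that $z$ is as in Proposition 5. Choose a small closed ball $W$ about $z$, in the domain of $\varphi$ and disjoint from $S$, with $\varphi>\varphi(z)$ on $\gamma\cap\partial W$. For large $j$, the values of $\varphi$ on $S_j\cap\partial W$ exceed $\varphi(z)$ by a fixed amount, while $S_j$ contains points tending to $z$. So the minimum of $\varphi$ on $S_j\cap W$ is attained in the interior of $W$, contradicting Proposition 5.

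Hence $\dot\gamma$ is causal on $(0,1)$, and by continuity on $[0,1]$. Being non-zero, it is either future pointing throughout or past pointing throughout. The second possibility has been excluded at $\gamma(1)$. ∎

To summarize, the future trapped region is inescapable in every space-time of dimension at least four, whether or not there are wormholes, causal loops, naked singularities or negative energies. Thin deformations of a closed future trapped surface can follow exactly the paths which signals can follow. The results do not say that the trapped region is invisible from infinity, and the examples show that it need not be. That conclusion still requires hypotheses such as an energy condition and cosmic censorship, whereas confinement to the trapped region requires none.

&nbsp;
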